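\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\proofend}{\hfill$\Box$\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\scalp}[2]{\langle#1,#2\rangle}

\title{On the classification of convex $2$-reptiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex body in $\R^d$ is a \emph{$2$-reptile} if it can be cut into two
congruent pieces that have the shape of the whole. In the plane, the only
examples are the isosceles right triangle and the parallelograms with side
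ratio $\sqrt2$. For $d\ge3$, Matou\v{s}ek proved that no simplex is a
$2$-reptile.

We determine all convex $2$-reptiles in every dimension. They are certain
parallelepipeds with edge lengths in geometric progression and, for even $d$,
one more body up to similarity, an orthogonal product of isosceles right
triangles. In particular, for $d\ge2$, no convex body is both a $2$-reptile
and a $3$-reptile.

The proof builds on an algebraic-degree argument that Matou\v{s}ek and
Safernov\'a used for reptile tetrahedra.
\end{abstract}

\section{Introduction}

Let $k\ge2$. A compact set $X\subset\R^d$ with nonempty interior is a
\emph{$k$-reptile} if it splits into $k$ congruent pieces with disjoint
interiors, each similar to $X$. Reflections are allowed. Describing the
reptiles is an old problem; see \cite[Problem~C17]{CFG}. We treat convex
bodies and the smallest number of pieces: \emph{Which convex bodies in $\R^d$
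are $2$-reptiles?}

In the plane the answer is known. It consists of the isosceles right triangle
and the parallelograms with sides in the ratio $1:\sqrt2$. Schmerl \cite{Sch}
even found all polygons that split into two pieces similar to the whole, and
Ngai et al.\ \cite{NSVW} studied planar $2$-reptiles that may be fractal. For
general $k$, every convex planar reptile is a triangle or a trapezoid
\cite{Lac}, and partial results on trapezoids are in \cite{Heo}.

In higher dimensions, the results we know of restrict either the shape of the
body or the way its pieces are placed. Matou\v{s}ek \cite{Mat} excluded
$2$-reptile simplices for $d\ge3$. Matou\v{s}ek and Safernov\'a \cite{MS}
showed that a $k$-reptile tetrahedron exists only if $k$ is a cube, and
Kyn\v{c}l and Pat\'akov\'a \cite{KP} showed that a four-dimensional
$k$-reptile simplex exists only if $k$ is a square. If all pieces are
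translates of one another, then a convex reptile is a parallelepiped; see
\cite{Zai}. We are not aware of a classification of convex $2$-reptiles for
any $d\ge3$.

There are two easy constructions. Put $\lambda:=2^{1/d}$. First, let $A$ be a
linear similarity with $A^d=\pm2I$, and let $P$ be a parallelepiped spanned by
vectors $v,Av,\ldots,A^{d-1}v$. Then $AP$ consists of two translates of $P$.
For $d=3$, the edges of $P$ have lengths in the ratio $1:2^{1/3}:2^{2/3}$ and
can be directed so that any two make the same angle. Second, let $d=2q$, let
$T$ be an isosceles right triangle, and let
$P=T\times\lambda T\times\cdots\times\lambda^{q-1}T$. Halving the last factor
along its axis gives two copies of $\lambda^{-1}P$.

We prove that there is nothing else.

\begin{theorem}\label{t:main}
A convex body in $\R^d$ is a $2$-reptile if and only if it is one of the
following:
\begin{enumerate}
\item[\rm(i)] a parallelepiped spanned by $v,Av,\ldots,A^{d-1}v$, where $A$ is
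a linear similarity with $A^d=\pm2I$;
\item[\rm(ii)] for $d=2q$, a body similar to the orthogonal product
$T\times\lambda T\times\cdots\times\lambda^{q-1}T$, where $T$ is an isosceles
right triangle and $\lambda=2^{1/d}$.
\end{enumerate}
In particular, in odd dimensions every convex $2$-reptile is a parallelepiped.
\end{theorem}

Gr\"unbaum asked whether a planar $2$-reptile can also be a $3$-reptile (see
\cite{CFG,NSVW}). For convex bodies we get an answer in all dimensions.

\begin{corol}\label{c:k}
For $d\ge2$ and $k\ge2$, a convex $2$-reptile in $\R^d$ is a $k$-reptile if
and only if $k=2^jm^d$ with integers $j\ge0$ and $m\ge1$. In particular, it is
never a $3$-reptile.
\end{corol}

Our starting point is the key lemma of \cite{MS}. There, certain edges of a
reptile are tiled by edges of the same kind. The scaling ratio is thus an
eigenvalue of an integer matrix, and its algebraic degree bounds the number of
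edge lengths from below. We apply this idea to facets, and we add one
observation: all conjugates of the ratio have the same modulus, so the matrix
must be \emph{periodic}, with period divisible by $d$. (The link between
conjugates and periodicity is classical; see Lind \cite{Lind}.)

With only two pieces, periodicity is very restrictive, even though we have no
bound on the number of facets in advance. It leaves two possibilities. We
exclude the first by linear algebra. In the second we find a simple vertex at
which the body turns out to be a product of simplices, and then the theorem of
\cite{Mat} applies to a factor.

\heading{Open problems. } Our argument does not classify convex $k$-reptiles
for any $k\ge3$, although the periodicity lemma has an analog whenever
$k^{1/d}$ is irrational. The following would extend the theorem of \cite{MS}
to all convex bodies. Theorem~\ref{t:main} gives the case $k=2$.

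\begin{conj}
If $k$ is not a cube, then every convex $k$-reptile in $\R^3$ is a
parallelepiped.
\end{conj}

One can also ask which convex bodies in $\R^d$, $d\ge3$, split into two
similar copies of themselves of different sizes.

\section{Preliminaries}

\heading{Nonnegative matrices. } We need the following part of the
Perron--Frobenius theory; see \cite[Chapter~8]{HJ}.

\begin{theorem}\label{t:PF}
Let $N$ be an irreducible nonnegative matrix that has a positive eigenvector
with eigenvalue $\mu$. Then the eigenspace of $\mu$ is one-dimensional. If
$e^{2\pi i/d}\mu$ is also an eigenvalue, then the index set splits into
nonempty classes $\CC_j$, $j\in\Z/d\Z$, such that $a\in\CC_j$ and $N_{ab}>0$
imply $b\in\CC_{j-1}$.
\end{theorem}

\heading{Consecutive images of a subspace. } Let $O$ be an invertible linear
map and $V$ a subspace. Put $X_m:=V+OV+\cdots+O^{m-1}V$ and $X_0:=\{0\}$. The
map $O$ induces a surjection $X_m/X_{m-1}\to X_{m+1}/X_m$, which gives the
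following.

\begin{observation}\label{o:incr}
The increments $\dim X_m-\dim X_{m-1}$ are nonincreasing in $m$.
\end{observation}

\heading{Simplices and products. } By a \emph{product} of polytopes we mean a
translate of their Minkowski sum, where the factors lie in complementary
subspaces that need not be orthogonal. The factors of a product of simplices
are unique up to order and translation. Indeed, two edges at a vertex belong
to the same factor exactly if they span a triangular face. We will use the
result of \cite{Mat} in this form.

\begin{theorem}\label{t:Mat}
A simplex that is a $2$-reptile has dimension at most $2$.
\end{theorem}

\heading{Cutting a convex body in two. } Theorem~\ref{t:main} is trivial for
$d=1$. In the rest of the paper, $d\ge2$ and $P\subset\R^d$ is a convex
$2$-reptile with pieces $P_i=f_i(P)$, $i=1,2$. The similarity $f_i$ has linear
part $\lambda^{-1}O_i$, with $O_i$ orthogonal. The isometry $g:=f_2f_1^{-1}$
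maps $P_1$ onto $P_2$, and its linear part is $\gamma:=O_2O_1^{-1}$.

For a word $w=i_1\ldots i_n$ in the letters $1,2$, put
$f_w:=f_{i_1}\circ\cdots\circ f_{i_n}$. The $2^n$ \emph{tiles} $f_w(P)$ tile
$P$. For large $n$, some tile lies in the interior of $P$. If we separate it
from each of the other tiles by a hyperplane, it equals the intersection of
the resulting halfspaces. So $P$ is a polytope.

Let $H$ be the hyperplane separating $P_1$ from $P_2$, let $C:=P\cap H$, and
let $e$ be the outer unit normal of $P_1$ at $C$. The facets of $P_i$ are $C$
and the sets $F\cap P_i$, where $F$ runs through the facets of $P$ not
contained in the other piece. Since $P_1$, $P_2$ and $P$ have the same number
of facets, \emph{exactly one facet of $P$ is contained in $P_i$}. We call it
$G_i$. All facets other than $G_1,G_2$ are split by $H$.

For a facet $F\ne G_{3-i}$, the \emph{$i$-successor} of $F$ is the facet
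$F^i:=f_i^{-1}(F\cap P_i)$ of $P$. The map $F\mapsto F^i$ is injective, and
the only facet it misses is $K_i:=f_i^{-1}(C)$. Let $|F|$ denote the
$(d-1)$-dimensional volume, which we call area. Then
\begin{equation}\label{e:area}
\lambda^{d-1}|F|=\sum_i|F^i|,\qquad |K_1|=|K_2|,
\end{equation}
where the sum is over those $i$ for which $F^i$ is defined. Let $u_F$ be the
outer unit normal of $F$, and let $\ell_F$ be the signed distance from its
hyperplane, nonnegative on $P$. Then
\begin{equation}\label{e:normal}
u_F=O_iu_{F^i},\qquad \ell_F\circ f_i=\lambda^{-1}\ell_{F^i}.
\end{equation}

We write $F^w$ for the result of taking successors along a word $w$. A word is
\emph{admissible} for a set $S$ of facets if $F^w$ is defined for all
$F\in S$, and then $S^w:=\{F^w:F\in S\}$. We call $S$ \emph{free} if no $S^w$,
including $S$ itself, contains both $G_1$ and $G_2$.

\begin{lemma}\label{l:dim}
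Let $S$ be free, and suppose that for every $n$ it has exactly $2^{nm}$
admissible words of length $nd$. Then $\bigcap S$ is a face of $P$ of
dimension $m$.
\end{lemma}

\heading{Proof. } Since $S$ is free, every admissible word $w$ extends to an
infinite one. The corresponding nested tiles touch all facets of $S$, so they
shrink to a point of $\Phi:=\bigcap S$. Thus $f_w(P)$ meets $\Phi$.

Conversely, every point $y\in\Phi$ lies in a piece $P_i$ with $i$ admissible.
If $G_i\in S$, take this $i$; if $S$ contains neither $G_1$ nor $G_2$, take
any piece containing $y$. Then $f_i^{-1}(y)\in\bigcap S^i$. By induction, the
tiles of the admissible words of a given length cover $\Phi$.

For length $nd$, the tiles are nonoverlapping copies of $2^{-n}P$. Any family
of them that covers $\Phi$, and all of whose members meet $\Phi$, has size of
order $2^{n\dim\Phi}$. Hence $\dim\Phi=m$. \proofend

\section{The proof}

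We have seen that the bodies in Theorem~\ref{t:main} are $2$-reptiles, so we
need to show that $P$ is one of them.

Consider the directed graph on the facets of $P$ with an arrow from $F$ to
each defined successor $F^i$. One arrow leaves each of $G_1,G_2$, and two
arrows leave every other facet. A \emph{final class} is a strongly connected
component that no arrow leaves. From every facet we can reach a final class.

The next lemma is our version of the degree argument from \cite{MS}.

\begin{lemma}\label{l:phases}
Every final class $\CC$ contains $G_1$ or $G_2$. It splits into nonempty
\emph{phases} $\CC_j$, $j\in\Z/d\Z$, such that all arrows from $\CC_j$ lead to
$\CC_{j-1}$. Facets in different phases have different areas.
\end{lemma}

\heading{Proof. } Let $N$ be the integer matrix counting the arrows within
$\CC$. By (\ref{e:area}), the areas form a positive eigenvector of $N$ with
eigenvalue $\mu:=\lambda^{d-1}$. If $\CC$ contained neither $G_1$ nor $G_2$,
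all row sums would be $2$, and we would get $\mu=2$, which is false.

Since $\mu=2/\lambda$ has degree $d$ over $\Q$, its minimal polynomial is
$t^d-2^{d-1}$. This polynomial divides the characteristic polynomial of $N$.
So $e^{2\pi i/d}\mu$ is an eigenvalue, and Theorem~\ref{t:PF} provides the
phases.

The restriction of $N^d$ to $\CC_0$ is irreducible, and the areas form its
positive eigenvector for the integer eigenvalue $2^{d-1}$. The eigenspace is
one-dimensional, so these areas are rational multiples of a single number $a$.
By (\ref{e:area}), the areas in $\CC_j$ are rational multiples of $\mu^{-j}a$.
Finally, $\mu^j$ is irrational for $0<j<d$. \proofend

We fix a final class $\CC$ and choose the notation so that $G_1\in\CC_0$.

\begin{lemma}\label{l:two}
One of the following holds.
\begin{enumerate}
\item[\rm(i)] $G_2\in\CC_\delta$ with $0<\delta<d$, and every phase consists
of two facets with linearly independent normals.
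\item[\rm(ii)] $G_2$ lies in no phase other than $\CC_0$. Moreover,
$\CC_0\subseteq\{G_1,G_2\}$ and $\#\CC_0\ge\#\CC_1\ge\cdots\ge\#\CC_{d-1}$.
\end{enumerate}
\end{lemma}

\heading{Proof. } If $\CC_j$ does not contain both $G_1$ and $G_2$, then some
letter is admissible for all of $\CC_j$, and so $\#\CC_j\le\#\CC_{j-1}$.

Suppose that $G_2\in\CC_\delta$ with $\delta\ne0$. Then all phases have the
same size, and every admissible letter maps a phase onto the next one. Each
phase is free, and the letter is forced in exactly two of every $d$
consecutive steps. By Lemma~\ref{l:dim}, $\bigcap\CC_j$ is a face of dimension
$d-2$. Such a face lies in exactly two facets, and (i) follows.

Otherwise, let $F\in\CC_0$ have the smallest area. By (\ref{e:area}),
$2^{d-1}|F|$ is the sum of the areas at the ends of the paths of length $d$
from $F$, and these ends lie in $\CC_0$. There are $2^{d-1}$ such paths if
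$F\in\{G_1,G_2\}$, and $2^d$ otherwise. So $F\in\{G_1,G_2\}$, and all the ends
have the smallest area as well. By strong connectivity, this applies to every
facet of $\CC_0$, and we have (ii). \proofend

To exclude (i), we first compare the areas of $G_1$ and $G_2$.

\begin{lemma}\label{l:invol}
If $\gamma^2=I$, then $|G_1|=|G_2|$.
\end{lemma}

\heading{Proof. } The map $g^2$ is a translation by a vector $\tau$, and
$\gamma\tau=\tau$ because $g$ commutes with $g^2$. If $\tau=0$, then $g$ is a
symmetry of $P$ that exchanges the pieces, so $g(G_1)=G_2$. Assume $\tau\ne0$.

Let $Z$ be a facet of $P_1$. Unless $g(Z)$ is $G_2$ or $C$, we can pass from
$Z$ to the facet of $P_1$ in the hyperplane of $g(Z)$. This arranges the
facets of $P_1$ into cycles and two chains, which start at $G_1$ and at $C$.
The hyperplane of a facet in a cycle is invariant under a power of $g$, so it
is parallel to $\tau$. Along a chain, each step applies $\gamma$ to the outer
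normal. Hence a chain has at most two members, and their normals have the same
scalar product with $\tau$.

Suppose that $g$ maps the last member of the chain of $G_1$ to $G_2$. Since
$u_{G_2}\ne u_{G_1}$, this chain has a single member, and $|G_1|=|G_2|$.

Otherwise, $g$ maps the last member of the chain of $G_1$ to $C$, whose outer
normal in $P_2$ is $-e$, and it maps the last member of the chain of $C$ to
$G_2$. The scalar products with $\tau$ in the two chains are then
$-\scalp e\tau$ and $\scalp e\tau$. They are nonzero, since $P_1$ is bounded.
The area-weighted normals of $P_1$ sum to zero, so the two chains have equal
total area. The total for the first chain is $|G_1|=|C|$ if it has one member,
and $|G_1|+|C|$ if it has two. For the second chain it is $|C|=|G_2|$ or
$|C|+|G_2|$, respectively. Equality of the totals forces $|G_1|=|G_2|$.
\proofend

\begin{lemma}[Excluding different phases]\label{l:exclude}
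Case {\rm(i)} of Lemma~\ref{l:two} does not occur.
\end{lemma}

\heading{Proof. } Suppose it does. Let $V_j$ be the plane spanned by the
normals of $\CC_j$, with indices modulo $d$. By (\ref{e:normal}),
$$
V_j=O_2V_{j-1}\ \ (j\ne0),\qquad V_j=O_1V_{j-1}\ \ (j\ne\delta).
$$
Put $U:=\sum_jV_j$ and $W:=\sum_{j\ne0,\delta}V_j$.

We apply Observation~\ref{o:incr} to $O_2$ and the sequence
$V_0,\ldots,V_{d-1}$. The first increment is $2$ and the total is at most $d$,
so the last increment is $0$. Thus $U$ is the sum of any $d-1$ consecutive
terms, which shows that $O_2U=U$ and $U=W+V_\delta$. Using $O_1$ and
$V_\delta,\ldots,V_{\delta+d-1}$, we likewise get $O_1U=U$ and $U=W+V_0$.

By Lemma~\ref{l:phases}, $\CC$ is the only final class, so it can be reached
from every facet. By (\ref{e:normal}), all normals lie in $U$. Hence $U=\R^d$
and $\dim W\ge d-2$.

For $j\ne0,\delta$, both $O_1$ and $O_2$ map the two normals of $\CC_{j-1}$ to
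those of $\CC_j$. So $\gamma$ permutes the latter, and $\gamma^2$ is the
identity on $W$. If $\dim W\ge d-1$, then $\gamma^2=I$, since
$\det\gamma^2=1$. Lemma~\ref{l:invol} now contradicts the last assertion of
Lemma~\ref{l:phases}.

It remains to treat $\dim W=d-2$, where $\R^d=W\oplus V_0=W\oplus V_\delta$.
In each of the sequences $V_1,\ldots,V_\delta$ and $V_{\delta+1},\ldots,V_d$
the last increment is $2$, and hence all increments are $2$. It follows that
$\delta=d/2$, that each of the two sequences is a direct decomposition of
$\R^d$, and that the equality
$$
V_1+\cdots+V_m=V_{\delta+1}+\cdots+V_{\delta+m}
$$
holds for $m=\delta-1$, both sides being $W$. Applying $O_1^{-1}$ and
intersecting with $W$ lowers $m$ by one. For $\delta\ge2$ we arrive at
$V_1=V_{\delta+1}$, and applying powers of $O_1$ gives $V_j=V_{\delta+j}$ for
all $j$. For $\delta=1$ this conclusion is trivial.

So both $O_1$ and $O_2$ permute the planes $V_1,\ldots,V_\delta$ cyclically.
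Therefore every facet normal lies in one of these planes, and $P$ is a product
of $\delta$ polygons. The normal $e=O_1u_{K_1}$ also lies in one of the
planes, so $H$ cuts only one factor. Since $G_1$ is not split, $e\in V_0$.

A line crosses at most two sides of a convex polygon. Thus $P_i$ has at most
four facets with normals in $V_0$, namely $C$, $G_i$, and parts of at most two
split facets. Consequently, $P$ has at most four facets with normals in
$O_i^{-1}V_0=V_{\delta-1}=V_{d-1}$, and $K_i$ is among them. These must be the
four facets of $\CC_{\delta-1}\cup\CC_{d-1}$.

Both facets of $\CC_{d-1}$ are $1$-successors, so $K_1\in\CC_{\delta-1}$. Both
facets of $\CC_{\delta-1}$ are $2$-successors, so $K_2\in\CC_{d-1}$. But
$|K_1|=|K_2|$, which contradicts Lemma~\ref{l:phases}. \proofend

\heading{Transversals. } We are left with case (ii) of Lemma~\ref{l:two}. A
\emph{transversal} is a set $S=\{S_0,\ldots,S_{d-1}\}$ with $S_j\in\CC_j$. It
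contains one of $G_1,G_2$, and we write $G(S)$ for the other one. If
$S_0=G_i$, then $i$ is the only admissible letter, and $\sigma S:=S^i$ is
again a transversal. For $J\subseteq\Z/d\Z$, put
$$
\Phi(S,J):=\bigcap_{j\notin J}S_j .
$$

\begin{lemma}\label{l:vertex}
The face $\Phi(S,J)$ has dimension $\#J$. The point $v(S):=\Phi(S,\emptyset)$
is a simple vertex of $P$, lying on exactly the facets of $S$, and
$v(S)\notin H$. For every facet $F\notin S$ there is an $n\ge0$ such that
$F^w=G(\sigma^nS)$, where $w$ is the word of length $n$ admissible for $S$.
\end{lemma}

\heading{Proof. } The set $\{S_j:j\notin J\}$ is free. Each of its members
forces the letter once in every $d$ steps, and different members do so at
different times. Lemma~\ref{l:dim} gives the dimension.

It follows that the functions $\ell_{S_j}$ are linearly independent and define
a simplicial cone containing $P$, with apex $v(S)$. Every extreme ray of this
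cone contains an edge $\Phi(S,\{j\})$ of $P$, so $P$ coincides with the cone
near $v(S)$. The same holds for $\sigma S$. Applying $f_i$, where $S_0=G_i$,
we see that $P_i$ coincides with $P$ near $v(S)$. Hence $v(S)\notin H$.

Finally, $\ell_F(v(S))>0$ for $F\notin S$. As long as $F^w$ is defined, we
have $\ell_{F^w}(v(\sigma^nS))=\lambda^n\ell_F(v(S))$. These numbers are
bounded by the diameter of $P$, so at some step the successor is undefined.
This happens only at $G(\sigma^nS)$. \proofend

Let $b_j(S)$ be the vector from $v(S)$ to the other end of the edge
$\Phi(S,\{j\})$. With $S_0=G_i$, we have
\begin{equation}\label{e:face}
f_i\bigl(\Phi(\sigma S,J-1)\bigr)=\Phi(S,J)\cap P_i .
\end{equation}
If $0\notin J$, then $\Phi(S,J)\subseteq G_i\subseteq P_i$, and the right-hand
side is all of $\Phi(S,J)$.

\begin{lemma}[The case \boldmath$G_2\notin\CC$]\label{l:mirror}
If $G_2\notin\CC$, then either $P$ is a parallelepiped and $H$ is parallel to
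one of its facets, or $g$ is the reflection in $H$.
\end{lemma}

\heading{Proof. } All phases are singletons, so there is a single transversal
$S=\sigma S$. For $j\ne0$ we have $S_j^1=S_j^2$, and so $g$ preserves the
$d-1$ independent functions $\ell_{S_j}$, $j\ne0$. Hence $g$ is a translation
along $b_0(S)$ or a reflection in a hyperplane orthogonal to $b_0(S)$. In the
latter case the mirror cannot meet the interior of $P_1$, so it is $H$.

If $g$ is a translation, then $P_1$ and $P_2$ have the same normals. Thus
$\{u_{G_1},e\}=\{u_{G_2},-e\}$, which gives $u_{G_2}=e=-u_{G_1}$. By
Lemma~\ref{l:vertex}, every facet outside $S$ has a normal of the form
$O_1^nu_{G_2}=-O_1^nu_{G_1}$. Since $O_1$ permutes the normals of $S$, all
normals of $P$ are among the $\pm u_{S_j}$, and $P$ is a parallelepiped.
\proofend

\heading{The two-dimensional faces. } In this part we assume that either
$G_2\in\CC$, or $G_2\notin\CC$ and $g$ is the reflection in $H$. Let
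$\CC_0,\ldots,\CC_{s-1}$ be the phases with two elements, so that $s=0$ in the
second case.

If $s\ge1$, let $\tilde S$ arise from $S$ by replacing $S_0$ with $G(S)$. If
$s=0$, put $\tilde S:=S$. The vertex $v'(S):=v(S)+b_0(S)$ equals $v(\tilde S)$
for $s\ge1$, and it is the mirror image of $v(S)$ for $s=0$. In both cases we
have the following.
\begin{itemize}
\item The edge from $v(S)$ to $v'(S)$ crosses $H$ at an interior point. All
other edges at $v(S)$ lie in $S_0$, and all other edges at $v'(S)$ lie in
$G(S)$.
\item If $0\in J$, then $\Phi(S,J)=\Phi(\tilde S,J)$. Near $v'(S)$, and on the
whole side of $H$ containing $v'(S)$, this face is congruent to what it is
near $v(\tilde S)$ and on the side containing $v(\tilde S)$. So statements
about the first side can be obtained by passing from $S$ to $\tilde S$.
\end{itemize}

We label each two-element phase by $\F_2$ and so identify the transversals
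with vectors $(\beta_0,\ldots,\beta_{s-1})\in\F_2^s$.

\begin{observation}\label{o:affine}
The map $\sigma$ is an affine bijection of $\F_2^s$, and $S\mapsto\tilde S$ is
a translation.
\end{observation}

\heading{Proof. } Let $s\ge1$. The admissible letter is determined by
$\beta_0$. For $1\le j<s$, each letter maps $\CC_j$ bijectively onto
$\CC_{j-1}$. So coordinate $j-1$ of $\sigma S$ is $\beta_j$ plus a function of
$\beta_0$, and every function on $\F_2$ is affine.

Exactly two arrows within $\CC$ enter $\CC_{s-1}$, one for each letter. They
come from the single facet of $\CC_s$ if $s<d$, and from $G_1,G_2$ if $s=d$.
By strong connectivity they end at different facets. So coordinate $s-1$ of
$\sigma S$ is $\beta_0$ plus a constant. \proofend

\begin{lemma}\label{l:polygon}
Let $\#J=2$. Then $\Phi(S,J)$ is a triangle if and only if
$\Phi(\sigma S,J-1)$ is. If $0\in J$ and $\Phi(S,J)$ is not a triangle, then
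it is a parallelogram.
\end{lemma}

\heading{Proof. } If $0\notin J$, the two polygons are similar by
(\ref{e:face}). If $0\in J$ and $\Phi(S,J)$ is a triangle, then its third
vertex lies in $G_1\cap G_2\subseteq H$, so both its parts are triangles. Thus
the map $(S,J)\mapsto(\sigma S,J-1)$ takes triangles to triangles. It is a
permutation of a finite set, and the first claim follows.

Now fix $J=\{0,j\}$, $0<j<d$. Call $S$ \emph{good} if $\Phi(S,J)$ is not a
triangle. The good transversals are permuted by $R:=\sigma^d$ and by
$S\mapsto\tilde S$. Let $\alpha(S)$ be the angle of $\Phi(S,J)$ at $v(S)$.
The angle at $v'(S)$ is then $\alpha(\tilde S)$. By Lemma~\ref{l:vertex} and
(\ref{e:face}), $\alpha(RS)=\alpha(S)$.

Let $S$ be good. Write $v=v(S)$, $v'=v'(S)$ and $x=v+b_j(S)$, and let $m$ be
the point where $H$ crosses $vv'$. Let $\theta(S)$ be the angle at $m$ of the
part of $\Phi(S,J)$ that contains $v$. Then
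$\theta(S)+\theta(\tilde S)=\pi$.

Apply (\ref{e:face}) $d$ times. It shows that $\Phi(RS,J)$ is similar to the
polygon obtained from $\Phi(S,J)$ by two cuts, each time keeping the part at
$v$. The first cut crosses $vv'$ at $m$. The second, $j$ steps later, crosses
$vx$ and leaves the side $vm$ whole. It does not pass through $m$, since
otherwise a triangle would result. The point $m$ corresponds to $v'(RS)$, and
hence
$$
\theta(S)=\alpha\bigl(\widetilde{RS}\bigr).
$$
By Observation~\ref{o:affine}, there is a fixed $\eta\in\F_2^s$ such that
$\widetilde{RS}=R(S+\eta)$ for all $S$. Thus $\theta(S)=\alpha(S+\eta)$, and
$$
\alpha(S+\eta)+\alpha(\tilde S+\eta)=\pi .
$$
The translation by $\eta$ permutes the good transversals and commutes with
$S\mapsto\tilde S$. So $\alpha(S)+\alpha(\tilde S)=\pi$ for every good $S$. In
other words, \emph{the two sides adjacent to $vv'$ are parallel}. We have
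proved this for every $j$.

The part of $\Phi(S,J)$ containing $v$ is similar to
$\Phi(\sigma^jS,\{0,d-j\})$, with $vx$ corresponding to the edge
$\Phi(\sigma^jS,\{0\})$. This part is not a triangle, so $x\notin H$, and by
what we have just proved, its second side at $x$ is parallel to $vm$. Hence
$\Phi(S,J)$ has a side through $x$ parallel to $vv'$. Passing to $\tilde S$,
we see that it also has such a side through the corresponding neighbor of
$v'$. By convexity these two sides coincide, and $\Phi(S,J)$ is a
parallelogram. \proofend

The next lemma controls all facets of $P$, including those outside $\CC$.

\begin{lemma}\label{l:product}
The polytope $P$ is a product of simplices. The hyperplane $H$ cuts one factor
into two simplices and is parallel to the other factors.
\end{lemma}

\heading{Proof. } This is clear in the first alternative of
Lemma~\ref{l:mirror}, so we may use Lemma~\ref{l:polygon}. Write $j\sim_Sj'$
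if $j=j'$ or $\Phi(S,\{j,j'\})$ is a triangle. Then $j\sim_Sj'$ if and only if
$j-1\sim_{\sigma S}j'-1$.

We introduce coordinates $y_j$ at $S$ by writing points as
$v(S)+\sum_jy_jb_j(S)$. The facets of $S$ lie in the hyperplanes $y_j=0$. The
facet $G(S)$ contains $v'(S)$. For $j\ne0$ it also contains $v(S)+b_j(S)$ if
$j\sim_S0$, and $v'(S)+b_j(S)$ otherwise. So it is given by the inequality
\begin{equation}\label{e:G}
\sum_{j\sim_S0}y_j\le1 .
\end{equation}

This inequality shows that any two indices related to $0$ are related to each
other. Applying this to $\sigma^nS$, we get the same for the indices related
to any $n$. Hence $\sim_S$ is an equivalence relation.

Let $S_0=G_i$. By (\ref{e:face}), if a point has coordinates $y_j$ at $S$,
then its preimage under $f_i$ has coordinates $y'_{j-1}=y_j$ for $j\ne0$ and
$y'_{d-1}=cy_0$ at $\sigma S$, where $c>1$.

Let $F\notin S$ be a facet, and take $n$ from Lemma~\ref{l:vertex}.
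Transporting (\ref{e:G}) from $\sigma^nS$, we find that $F$ is given by
$\sum_{j\sim_Sn}c_jy_j\le1$ with all $c_j\ge1$. Since $v(S)+b_j(S)\in P$, all
$c_j$ equal $1$. Thus $P$ is defined by $y_j\ge0$ and by inequalities
$\sum_{j\in B}y_j\le1$ for equivalence classes $B$. Every class occurs because
$P$ is bounded. So $P$ is a product of simplices.

Transporting this description from $\sigma S$ by $f_i$, we see that $P_i$ is
defined by the same inequalities, except that $y_0$ is replaced with $cy_0$ in
(\ref{e:G}). The modified inequality gives $H$. So $H$ cuts only the factor
belonging to the class of $0$, and it passes through all vertices of that
factor except for the ends of one edge. \proofend

\heading{Identifying the factors. } Let $\Delta_0,\ldots,\Delta_{q-1}$ be the
factors of $P$, lying in complementary subspaces $E_0,\ldots,E_{q-1}$. Let $H$
cut $\Delta_0$ into $\Delta_0^1$ and $\Delta_0^2$.

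By uniqueness, $\lambda^{-1}O_i$ maps the factors of $P$ to translates of
$\Delta_0^i,\Delta_1,\ldots,\Delta_{q-1}$ in some order. So $O_i$ permutes the
subspaces $E_m$. A cycle of this permutation avoiding $E_0$ would make a
simplex congruent to a smaller copy of itself, so there is a single cycle.

We number the factors so that $O_1E_m=E_{m+1}$, with indices modulo $q$. Then
$\Delta_m$ is congruent to $\lambda^{-m}\Delta_0$ for $0\le m<q$. These sizes
are distinct, so $O_2$ induces the same cycle. Both $\Delta_0^1$ and
$\Delta_0^2$ are congruent to $\lambda^{-q}\Delta_0$. Thus $\Delta_0$ is a
$2$-reptile simplex, and by Theorem~\ref{t:Mat} it is a segment or a triangle.

If the factors are segments, put $A:=\lambda O_1^{-1}$ and let $v$ be an edge
vector of $\Delta_{d-1}$. Then $v,Av,\ldots,A^{d-1}v$ span $P$, and
$A^dv=\pm2v$. Hence $A^d=\pm2I$, and we have case (i) of
Theorem~\ref{t:main}.

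If the factors are triangles, then $\Delta_0$ is cut into congruent triangles.
The cut is a median, and comparing perimeters shows that $\Delta_0$ is
isosceles. Its halves are then right triangles, so $\Delta_0$ is an isosceles
right triangle. It remains to prove that the planes $E_m$ are mutually
orthogonal.

Let $a_m\in E_m$ be the unit vector pointing from the midpoint of the
hypotenuse of $\Delta_m$ to the opposite vertex. Then $O_ia_m=a_{m+1}$ for
$m<q-1$. The vectors $O_1a_{q-1}$ and $O_2a_{q-1}$ are the corresponding
vectors of the two halves of $\Delta_0$. They span $E_0$, and their sum is
$-\sqrt2\,a_0$.

Put $t_m:=\scalp{a_0}{a_m}$ for $1\le m<q$. For both values of $i$,
$$
\scalp{O_ia_{q-1}}{a_m}=\scalp{a_{q-1}}{a_{m-1}}=t_{q-m}.
$$
Adding the two equations gives $t_m=-\sqrt2\,t_{q-m}$. Using this twice, we
get $t_m=2t_m$, so all $t_m$ vanish. The displayed equation now shows that
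$a_m\perp E_0$ for $1\le m<q$. Applying $O_1^{q-1-m}$, we find that $a_{q-1}$
is orthogonal to $E_0,\ldots,E_{q-2}$. Applying $O_1$ and $O_2$, we find that
$E_0$ is orthogonal to $E_1,\ldots,E_{q-1}$. Since $O_1$ permutes the planes
cyclically, they are mutually orthogonal. This is case (ii), and the proof of
Theorem~\ref{t:main} is complete. \proofend

\heading{Proof of Corollary~\ref{c:k}. } A parallelepiped is an
$m^d$-reptile for every $m\ge2$, and so is a product of triangles. Composing
dissections gives all $k=2^jm^d$.

Conversely, suppose that a body from Theorem~\ref{t:main} is a $k$-reptile.
The ratios of its facet areas lie in $\Q(\lambda)$. Every facet is tiled by
facets of the $k$ pieces, so $k^{(d-1)/d}\in\Q(\lambda)$, and hence
$\kappa:=k^{1/d}\in\Q(\lambda)$. The trace form is nondegenerate, so
$\kappa\lambda^{-j}$ has nonzero trace for some $j$ with $0\le j<d$.

A positive real number with a rational power has a minimal polynomial of the
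form $t^r-c$. Its trace is therefore zero unless it is rational. So
$m:=\kappa\lambda^{-j}$ is rational and $k=2^jm^d$. Since $j<d$, the number
$m$ is an integer. \proofend

\heading{Remark. } In Theorem~\ref{t:main}, convexity can be replaced with the
assumption that the two pieces of a $2$-reptile $X$ are separated by a
hyperplane. The convex hulls of the pieces then lie in the convex hull of $X$,
do not overlap, and each has half of its volume. So $X$ and its convex hull
both satisfy $Y=f_1(Y)\cup f_2(Y)$. This equation has only one nonempty
compact solution \cite{Hut}, and thus $X$ is convex.

\end{document}
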